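# An exactly solvable statistical theory of surfaces growing in a two-dimensional Laplacian field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The statistics of Laplacian growth in a channel are derived from the equation of motion for a gas of arbitrarily many logarithmic poles with positive charges. First the constants of motion are shown to be global coordinates. Then it is proved that the poles relax to a configuration given by a simple merging rule, with an error bound that is independent of their number. With noise, every initial state of the gas flows to the same explicit limiting distribution. This distribution gives the number and widths of the fingers, the law of the growth probability, and the tail of the tip curvature. Finally, when the fingers occupy a critical small fraction of the channel, the exact solutions converge to a random comb whose Hausdorff dimension and multifractal spectrum are computed. The dimension is 3/2 for charges of finite variance and $1+1/\gamma$ for charges with tail index $1<\gamma<2$. In both cases it equals the third-moment exponent $\tau(3)$.

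## 1. Introduction

A theory of Laplacian growth should start from the equation of motion (EOM) of the surface and end with the statistics of the pattern. Blumenfeld [1,2] proposed a route to such a theory. He treated the zeros and poles of the derivative of the conformal map [3] as quasi-particles (QP) of a Hamiltonian system, and expressed the morphology through their limiting distribution. Convergence to that distribution was assumed, and its master equation was left unsolved. The curvature tail was obtained in an approximation, and no dimension was computed.

Later work has followed two main lines. One concerns exact logarithmic solutions. These are free of cusps when the residues are positive [4]. The separation and merging of a fixed number of poles has been studied [5–7], and the steady multi-finger states are known [8]. The other line assigns probabilities to growth histories [9]. For diffusion-limited aggregation (DLA) there are scaling relations between the dimension and the growth probability [10,11], but recent rigorous results [12] remain far from a dimension. I know of no random ensemble of exact solutions for which the limiting morphology, its dimension and its spectrum have been derived from the EOM.

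In this paper I give such a derivation, for a periodic channel, zero surface tension and positive residues. It has five stages:

1. The constants of motion are shown to be global canonical coordinates (Theorem 1).
2. At every time, the surface is compared with an explicit steady state, uniformly in the number of QP (Theorem 2).
3. The limiting distribution of the QP under noise is found (Theorem 3).
4. This distribution is converted into laws for the growth probability and the curvature (Theorem 4).
5. The fractal limit is constructed, and its dimension and spectrum are computed (Theorems 5 and 6).

Stage 2 reduces the growth to a problem of sticky rods, whose probability theory is well developed. It is related to the additive coalescent in Refs. [13,14] and to Burgers turbulence in Ref. [15]. Binomial and Dirichlet laws like those below were found for general spreading rules on a circle by Marckert and Varin [16]. Stable scaling limits occur in parking problems [14]. I claim no novelty for the rod statistics, and include short derivations in the form needed here. The new results are the uniform reduction of Laplacian growth to this problem and the morphology that follows from it.

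## 2. The growth problem as a many-body system

Let $\zeta=x+iy$, with $y$ taken modulo $2\pi$. The grown region lies to the left of the surface. On the right, the field $\Phi$ is harmonic, vanishes on the surface, and behaves like $x$ as $x\to\infty$. The surface advances with normal velocity $V=|\nabla\Phi|$.

Let $\zeta=F(w,t)$ map $\mathrm{Re}\,w>0$ conformally onto the right side, with $F(w+2\pi i)=F(w)+2\pi i$. The EOM is [3]

$$\mathrm{Re}\,\big(F_t\overline{F_w}\big)=1\qquad (w=i\theta). \tag{2.1}$$

Here $V=1/|F_w|$, and $d\theta/2\pi$ is the growth probability, or harmonic measure.

Fix charges $a_1,\dots,a_N>0$ with $m=\sum a_n<1$, and put $\lambda=1-m$. Consider

$$F=h+w+2\sum_n a_n\log(1-P_ne^{-w}),\qquad P_n=e^{-\bar w_n},\quad w_n=\epsilon_n+i\theta_n, \tag{2.2}$$

with $h$ real and $\epsilon_n>0$. In the variable $z=e^w$,

$$F_w=\lambda+\sum_n a_n\coth\frac{w+\bar w_n}{2}=\prod_n\frac{z-Z_n}{z-P_n}. \tag{2.3}$$

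This is the channel version of the zero–pole form of Ref. [1]. Since $\mathrm{Re}\,F_w\ge\lambda$ for $\mathrm{Re}\,w\geq0$, the map is univalent [17] and all the zeros lie inside the unit circle. The surface is therefore an analytic graph over $y$.

Define $\beta_n=x_n+iy_n=F(w_n)$. I call $x_n$ the height and $y_n$ the phase of the $n$th QP. Explicitly,

$$x_n=h+\epsilon_n+2\sum_k a_k\log|1-P_k\bar P_n|, \tag{2.4}$$

$$y_n=\theta_n+\sum_k a_k\,\sigma_{\epsilon_n+\epsilon_k}(\theta_n-\theta_k),\qquad \sigma_\epsilon(\phi)=2\arg(1-e^{-\epsilon-i\phi}). \tag{2.5}$$

The function $\sigma_\epsilon$ is odd, $2\pi$-periodic and bounded by $\pi$.

Time is measured by the grown area, $t=\frac1{2\pi}\int x\,dy$ along the surface. Expanding (2.2) in Fourier series gives $t=h+2\sum_{n,k}a_na_k\log|1-P_k\bar P_n|$. By (2.4) this is

$$t=\lambda h-\sum_n a_n\epsilon_n+\sum_n a_nx_n. \tag{2.6}$$

It is classical [4,18] that (2.1) holds when the $\beta_n$ are constant. To verify this, set

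$$R(w)=F_t(w)\overline{F_w(-\bar w)}+\overline{F_t(-\bar w)}F_w(w).$$

This function is rational in $z$ and finite at $z=0,\infty$. Its only possible poles are simple ones at the $w_n$ and their mirror images. The $n$th QP contributes $-2a_n[F_t(w_n)+\dot w_nF_w(w_n)]=-2a_n\dot\beta_n$ to the residue at $w_n$. Hence $R$ is constant. Its mean on the imaginary axis is twice the rate of change of $\frac1{2\pi}\int x\,dy$, so $R=2$.

## 3. Global Hamiltonian coordinates

**Theorem 1.** *For every $\beta\in\mathbb C^N$ and $t\in\mathbb R$, Eqs. (2.4)–(2.6) have exactly one solution $(h,w_1,\dots,w_N)$ with all $\epsilon_n>0$. At fixed $\beta$ it is analytic in $t$ and solves (2.1), and $h$ increases from $-\infty$ to $\infty$.*

*Proof.* Put $c=h-\sum a_k\epsilon_k$. Eqs. (2.4) and (2.5) become $\beta_n-c=G_n(w)$, where

$$G_n=w_n+\sum_k a_k\epsilon_k+2\sum_k a_k\log(1-e^{-w_n-\bar w_k}).$$

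Write $T_{nk}=\coth\frac{w_n+\bar w_k}2$. Then $T_{kn}=\bar T_{nk}$ and $\mathrm{Re}\,T_{nk}>0$. A variation $v_n$ of $w_n$ produces

$$dG_n=\lambda v_n+i\,\mathrm{Im}\sum_k a_kv_k+\sum_k a_kT_{nk}(v_n+\bar v_k).$$

Multiplying by $a_n\bar v_n$, summing, and symmetrizing in $n,k$ gives

$$\mathrm{Re}\sum_n a_n\bar v_n\,dG_n=\lambda\sum_n a_n|v_n|^2+\Big(\mathrm{Im}\sum_n a_nv_n\Big)^2+\frac12\sum_{n,k}a_na_k\,(\mathrm{Re}\,T_{nk})\,|v_n+\bar v_k|^2. \tag{3.1}$$

The right side is positive definite and the domain $\{\epsilon_n>0\}$ is convex. So $G$ is injective and a local analytic diffeomorphism.

It is also proper. Bounded $G$ gives bounded $\theta_n$, by (2.5). Moreover,

$$\mathrm{Re}\,G_n=\lambda\epsilon_n+2\sum_k a_k\log\Big|2\sinh\frac{w_n+\bar w_k}{2}\Big|\ \ge\ \lambda\epsilon_n+2m\log\epsilon_n,$$

which bounds every $\epsilon_n$ from above. The term $k=n$ then keeps $\epsilon_n$ away from zero. Thus $G$ is a diffeomorphism onto $\mathbb C^N$.

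At fixed $\beta$ we have $dG_n/dc=-1$, so (3.1) implies $\frac{d}{dc}\sum a_n\epsilon_n\le0$. Eq. (2.6) reads $t=\lambda c-m\sum a_n\epsilon_n+\sum a_nx_n$, and therefore $dt/dc\ge\lambda$. This proves existence, uniqueness and analyticity.

The mean value property of $F_t/F_w$ gives $\dot h=\int V^2\,d\theta/2\pi>0$. Using $|1-P_k\bar P_n|\ge1-e^{-\epsilon_n}$ in (2.4), we also find

$$x_n-h\ \ge\ \epsilon_n+2\log(1-e^{-\epsilon_n})\ \ge\ 2\log\epsilon_n. \tag{3.2}$$

By (2.6) and (3.2), bounded $h$ implies bounded $t$. So $h$ takes all real values. ∎

With $c$ as the clock, the motion in the coordinates $G_n$ is a uniform translation. It is generated by $H=-\sum a_n\,\mathrm{Im}\,G_n$ with the symplectic form $\sum a_n\,d\,\mathrm{Re}\,G_n\wedge d\,\mathrm{Im}\,G_n$. The Liouville measure is Lebesgue measure in $G$, which makes independent uniform phases the natural ensemble.

## 4. Relaxation of the quasi-particles

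### The merging rule

Let $A$ be a set of QP, and write $a_A=\sum_{n\in A}a_n$ and $\lambda_A=1-a_A$. As $\epsilon\to0$, the function $\sigma_\epsilon$ becomes the periodic sawtooth $\sigma_0(\phi)=\pi-\phi$ on $(0,2\pi)$. At the jumps I let $\sigma_0$ take every value in $[-\pi,\pi]$. The formal limit of (2.5) for the set $A$ is

$$y_n=\theta_n^A+\sum_{k\in A}a_ks_{nk},\qquad s_{nk}=-s_{kn}\in\sigma_0(\theta^A_n-\theta^A_k). \tag{4.1}$$

To solve it, place on the circle a rod of length $2\pi a_n$ centred at each $y_n$. Whenever two rods meet, replace them by one rod of their combined length, centred at their centre of charge. The process ends with disjoint rods, labelled by clusters $C\subset A$, with centres $y_C$.

**Lemma.** *Eq. (4.1) has a unique solution $\theta^A$. It is constant modulo $2\pi$ on each cluster, and its values $\theta_C$ on different clusters are distinct. They satisfy*

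$$y_C=\theta_C+\sum_{C'\ne C}a_{C'}\sigma_0(\theta_C-\theta_{C'}). \tag{4.2}$$

*Proof.* Throughout the merging, each rod satisfies

$$y_n=y_C+\sum_{k\in C}a_ks_{nk}\quad(n\in C),\qquad s_{nk}=-s_{kn}\in[-\pi,\pi]. \tag{4.3}$$

Indeed, when $C$ and $C'$ merge, take $s_{nk}=(y_C-y_{C'})/(a_C+a_{C'})$ for $n\in C$ and $k\in C'$.

Let $Y(\theta)$ increase with slope $\lambda_A$ and jump across each final rod. Fix the origin of $\theta$ so that $Y-\theta$ has mean zero, and let $\theta_C$ be the jump points. Comparing derivatives and means gives

$$Y(\theta)=\theta+\sum_C a_C\sigma_0(\theta-\theta_C). \tag{4.4}$$

The midpoints of the jumps satisfy (4.2). Together with (4.3), this gives (4.1).

For uniqueness, let $d$ be the difference of two solutions and put $\|d\|^2=\sum_Aa_nd_n^2$. Subtract the equations, multiply by $a_nd_n$ and sum. Since $\phi+\sigma_0(\phi)$ is nondecreasing,

$$0\ge\|d\|^2-\tfrac12\sum_{n,k\in A}a_na_k(d_n-d_k)^2\ge\lambda_A\|d\|^2. \qquad ∎$$

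Define

$$F_A(w)=w+2\sum_Ca_C\log(1-e^{-w+i\theta_C}). \tag{4.5}$$

On the boundary $\mathrm{Im}\,F_A=Y$ and $\mathrm{Re}\,F_A'=\lambda_A$. Hence $t/\lambda_A+F_A$ is a steady multi-finger solution. Its fjords are exactly the final rods, and its fingers fill the fraction $\lambda_A$ of the channel.

### The uniform estimate

At a given time, call a QP active if $x_n\le h$, and let $A$ be the active set. The charge near the front is measured by

$$\delta=\sum_na_ne^{-|x_n-h|/2}.$$

**Theorem 2.** *For all $N$, all charges, all $\beta$ and all times,*

$$\sum_{n\in A}a_n|P_n-e^{i\theta_n^A}|+\sum_{n\notin A}a_n|P_n|\le13\sqrt{\delta/\lambda_A}, \tag{4.6}$$

$$|F(w,t)-h-F_A(w)|\le\frac{26\sqrt{\delta/\lambda_A}}{e^{\mathrm{Re}\,w}-1}. \tag{4.7}$$

*If all $x_n\le0$ and $t>0$, then every QP is active and $\sqrt{\delta/\lambda_A}\le\lambda^{-1/2}e^{-t/(4\lambda)}$.*

*Proof.* Split $\delta=\delta'+\delta''$ into its active and inactive parts. Eq. (3.2) gives $\sum_Aa_n\epsilon_n\le\delta'$. For an inactive QP, (2.4) gives $\epsilon_n\ge x_n-h-2\log2$. Therefore $\sum_{n\notin A}a_n|P_n|\le4\delta''$.

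The angles are controlled by the following inequality. For real $\phi,\phi'$ and any $s\in\sigma_0(\phi')$,

$$(\sigma_\epsilon(\phi)-s)(\phi-\phi')\ge-(\phi-\phi')^2-2\epsilon. \tag{4.8}$$

To prove it, put $S=\phi+\sigma_\epsilon(\phi)$ and $S'=\phi'+s$. We need $(S-S')(\phi-\phi')\ge-2\epsilon$. By periodicity and oddness we may take $0\le\phi\le\pi$. Then $0\le S\le\pi$ and

$$\pi-S=2\arctan\big(\tanh\tfrac\epsilon2\cot\tfrac\phi2\big)\le\epsilon\cot\tfrac\phi2.$$

If $\phi'>\phi$ then $S'\ge\pi$, and if $\phi'<0$ then $S'\le-\pi$. In both cases the product is nonnegative. Otherwise $S'\le\pi$, and the product is at least $-(\pi-S)\phi\ge-2\epsilon$. This proves (4.8).

Now let $d_n=\theta_n-\theta_n^A$ for $n\in A$. By (2.5) and (4.1), $|d_n|\le2\pi$. Since $|\arg(1-u)|\le\frac\pi2|u|$ for $|u|<1$, the inactive QP contribute at most $4\pi\delta''$ to the sum in (2.5).

Subtract (4.1) from (2.5), multiply by $a_nd_n$, and sum over $A$. Antisymmetry and (4.8) give

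$$0\ge\|d\|^2-\tfrac12\sum_{n,k\in A}a_na_k\big[(d_n-d_k)^2+2(\epsilon_n+\epsilon_k)\big]-8\pi^2\delta''.$$

It follows that $\lambda_A\|d\|^2\le2\delta'+8\pi^2\delta''\le81\delta$.

The left side of (4.6) is at most $\|d\|+\delta'+4\delta''$. Since $\delta\le1$, this proves (4.6). Eq. (4.7) follows because $|\partial_P\log(1-Pe^{-w})|\le(e^{\mathrm{Re}\,w}-1)^{-1}$ for $|P|\le1$. Finally, if all $x_n\le0$, then (2.6) gives $h\ge t/\lambda$, so that $\delta\le e^{-t/(2\lambda)}$. ∎

The bound does not involve $N$, the smallest charge or the distances between the QP. This is what permits the many-particle limit of Section 6. For a given finite system, the condition $x_n\le0$ only fixes the origin of $x$.

## 5. Noise and the limiting statistics

I introduce noise by letting the phases $y_n$ perform independent Brownian motions of any positive strength, with the heights fixed. The state at time $t$ is the one that Theorem 1 assigns to $\beta(t)$ and $t$. No cusp forms, and Theorem 2 holds along every realization. Write $F_\infty$ for the map (4.5) with all QP active.

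**Theorem 3.** *With noise, and from any initial state, $F-h$ converges in distribution as $t\to\infty$, locally uniformly in $w$. The same holds without noise if the phases are independent and uniform. The limit is $F_\infty$, with the following law. A partition into clusters $C_1,\dots,C_J$ has probability*

$$\lambda^{J-1}\prod_{j=1}^J a_{C_j}^{\,|C_j|-1}. \tag{5.1}$$

*Given the partition, the angles $\theta_C$ are independent and uniform.*

*Proof.* The law of the diffusing phases tends to the uniform law on the torus in total variation. By Theorem 2, it remains to transport the uniform law through the merging rule.

Let $\mathcal Z_C$ be the set of vectors $v_n=\sum_{k\in C}a_ks_{nk}$ allowed by (4.3). It lies in the hyperplane $\sum_Ca_nv_n=0$. Normalize volume on this hyperplane by $\prod_{n\in C}dy_n=dy_C\,dv$.

The phases that lead to a given partition are parametrized by distinct angles $\theta_C$ and by vectors $v\in\mathcal Z_C$, through (4.2) and (4.3). The parametrization is one-to-one, by the Lemma and because $|v_n|<\pi$. The Jacobian matrix of (4.2) has entries $\lambda\delta_{CC'}+a_{C'}$, so its determinant is $\lambda^{J-1}$. The probability element is therefore

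$$\lambda^{J-1}\prod_C\frac{\mathrm{vol}\,\mathcal Z_C}{(2\pi)^{|C|-1}}\,\frac{d\theta_C}{2\pi}.$$

The volume of $\mathcal Z_C$ is homogeneous of degree $|C|-1$ in the charges. Apply the last formula to the system consisting of $C$ alone, and scale its charges so that $\lambda\to0$. Only the one-cluster partition survives, and its probability tends to one. Hence $\mathrm{vol}\,\mathcal Z_C=(2\pi a_C)^{|C|-1}$. ∎

Normalization of (5.1) and homogeneity give the Hurwitz identity

$$\sum_{\text{partitions of }A}u^{J}\prod_Ca_C^{|C|-1}=u(u+a_A)^{|A|-1}. \tag{5.2}$$

Thus $\mathbb E\,u^J=u(\lambda u+m)^{N-1}$. The number of fingers is $1+\mathrm{Binomial}(N-1,\lambda)$, whatever the individual charges. Exactly $N-J$ zero–pole pairs annihilate in the limit. Given $J$, the finger widths are $\lambda$ times the spacings of $J$ uniform points on the circle.

We can now translate the distribution of the QP into properties of the surface.

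**Theorem 4.** *(a) In every limiting state, the growth velocity has the following distribution under harmonic measure $\omega$:*

$$\omega(V<v)=\frac2\pi\arctan\frac{mv}{\sqrt{1-\lambda^2v^2}},\qquad0<v<1/\lambda. \tag{5.3}$$

*(b) Each finger has one tip. For $N\ge2$ and $K\to\infty$, the mean number of tips with curvature above $K$ is asymptotic to*

$$\frac{K^{-1/2}}{2\pi\lambda}\ \mathbb E\sum_{C\ne C'}\left(\frac{2(a_C+a_{C'})^3}{a_Ca_{C'}}\right)^{1/2}, \tag{5.4}$$

*where the sum is over ordered pairs and the average is taken with (5.1).*

*Proof.* On the surface, $F_\infty'=\lambda-ig$ with $g(\theta)=\sum_Ca_C\cot\frac{\theta-\theta_C}2$.

(a) The function $F_\infty'-\lambda$ has positive real part and equals $m$ at infinity. The mean value theorem gives $\int e^{iug}\,d\theta/2\pi=e^{-um}$ for $u>0$. So $g$ has the Cauchy law of scale $m$. This is Boole's identity [19]. Since $V=(\lambda^2+g^2)^{-1/2}$, Eq. (5.3) follows.

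(b) Along a finger, $dx/d\theta=g$ and $dy/d\theta=\lambda$. The function $g$ decreases from $+\infty$ to $-\infty$. There is therefore one tip, and its curvature is $|g'|/\lambda^2$.

Condition on the partition. If the curvature of a tip exceeds $K$, some pole lies within $O(K^{-1/2})$ of it. Because $g=0$ at the tip, a pole on the other side must also lie within $O(K^{-1/2})$. The probability of such a pair with a third pole within $K^{-1/4}$ is $O(K^{-3/4})$, which is negligible.

Otherwise, let the two charges be $a,a'$, at separation $\Delta=O(K^{-1/2})$. At distance $u$ from the first,

$$g=\frac{2a}u-\frac{2a'}{\Delta-u}+O(K^{1/4}),$$

and the error in the derivative is $O(K^{1/2})$. The tip curvature is then

$$(1+o(1))\,\frac{2(a+a')^3}{aa'\lambda^2\Delta^2}.$$

Since $\Delta$ is uniform on $(0,2\pi)$, summing over pairs gives (5.4). ∎

Eq. (5.4) is the integrated form of a $K^{-3/2}$ density. That exponent was suggested in Ref. [1], and here it is obtained for the tips together with its amplitude. On the other hand, all tips move with velocity $1/\lambda$, whatever their curvature. The pointwise relation between growth probability and curvature assumed in Ref. [1] therefore fails in these states.

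## 6. The onset of fractality

Let the charges be random too. Choose rates $\nu_k\geq0$, $k=1,2,\dots$, with $\nu_1>0$ and $\sum k\nu_k=1$. Assume one of the following:

- $\sum k^2\nu_k<\infty$, in which case set $\gamma=2$;
- $\sum_{k>u}\nu_k\sim\mathrm{const}\cdot u^{-\gamma}$, with $1<\gamma<2$.

For integers $0<r<M$, take independent Poisson numbers, with means $M\nu_k$, of QP with charge $k/M$. Condition the total charge to be $1-r/M$, so that $\lambda=r/M$. The phases are independent and uniform, and the heights $x_n\le0$ are arbitrary. The choice $\nu_1=1$ gives $M-r$ equal charges.

**Theorem 5.** *Let $M\to\infty$ with $r/M^{1/\gamma}\to\kappa\in(0,\infty)$. At every fixed $t>0$, the exact solutions $F-h$ converge in distribution, locally uniformly in $w$, to*

$$F_*(w)=w+2\sum_jb_j\log(1-e^{-w+i\vartheta_j}). \tag{6.1}$$

*Here $\sum b_j\delta_{\vartheta_j}$ is the measure of increments of a stable subordinator of index $1/\gamma$, run for time $\kappa$ around the circle and conditioned to have total mass one.*

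*Proof.* Since $\lambda\to0$, the error in Theorem 2 tends to zero. It therefore suffices to prove weak convergence of the random measure $\xi=\sum a_C\delta_{\theta_C}$.

Divide the circle into arcs $I_1,\dots,I_l$ of relative lengths $u_1,\dots,u_l$. Given the charges, Theorem 3 and (5.2) show that the sets $A_1,\dots,A_l$ of QP land in these arcs with probability

$$\lambda^{-1}\prod_i\lambda u_i\,(\lambda u_i+a_{A_i})^{|A_i|-1}. \tag{6.2}$$

Let $S_u$ be the compound Poisson process with jump rates $\nu_k$. Put $|\nu|=\sum\nu_k$ and

$$p(v,n)=\frac{v}{v+n}\,\mathbb P(S_{v+n}=n).$$

Average (6.2) over the unconditioned Poisson gas, requiring $a_{A_i}=n_i/M$. This produces an overall factor $\lambda^{-1}e^{-M|\nu|}$. With $v_i=ru_i$, the $i$th arc contributes

$$\frac{v_i}{v_i+n_i}\sum_{j\ge0}\frac{(v_i+n_i)^j}{j!}\nu^{*j}(n_i)=e^{(v_i+n_i)|\nu|}\,p(v_i,n_i).$$

The exponentials cancel because $\sum(v_i+n_i)=M$. Dividing by $\mathbb P(S_M=M-r)$ gives the exact formula

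$$\mathbb P\big(\xi(I_i)=n_i/M\text{ for all }i\big)=\frac{\prod_ip(ru_i,n_i)}{p(r,M-r)}. \tag{6.3}$$

Gnedenko's local limit theorem [20] states that

$$\mathbb P(S_u=n)=u^{-1/\gamma}\big[\varphi\big((n-u)/u^{1/\gamma}\big)+o(1)\big]$$

uniformly in $n$. Here $\varphi$ is the density at time one of a centred $\gamma$-stable process without negative jumps. It is continuous and positive. If $v/M^{1/\gamma}\to s>0$ and $n/M\to b>0$, then

$$M\,p(v,n)\to f_s(b)=s\,b^{-1-1/\gamma}\varphi(-s\,b^{-1/\gamma}).$$

By Kendall's identity, $f_s$ is the density of the first passage time of the stable process to $-s$. These times form a stable subordinator of index $1/\gamma$ [21].

So $M^{l-1}$ times (6.3) tends to $\prod_if_{\kappa u_i}(b_i)/f_\kappa(1)$. This is a probability density on the simplex $\sum b_i=1$, namely that of the conditioned subordinator. Scheffé's lemma gives convergence of the arc masses, and hence of $\xi$. ∎

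The limiting aggregate $\Lambda$ is the complement of the image of $F_*$ in the channel. Its growth probability is described by the integral means

$$I_p(\epsilon)=\int_0^{2\pi}|F_*'(\epsilon+i\theta)|^p\,\frac{d\theta}{2\pi},\qquad B(p)=\lim_{\epsilon\to0}\frac{\log I_p(\epsilon)}{\log(1/\epsilon)}.$$

**Theorem 6.** *Almost surely, $\Lambda$ has Hausdorff dimension*

$$D=1+1/\gamma,$$

*and the limit $B(p)$ exists for every $p$, with*

$$B(p)=\begin{cases}p-1,&p\ge1,\\0,&|p|\le1,\\(\gamma-1)(|p|-1),&p\le-1.\end{cases} \tag{6.4}$$

The proof is given in the Appendix.

To put (6.4) in the usual multifractal form [22], divide the surface into elements of equal growth probability $\epsilon$. Their sizes are $\ell=\epsilon|F_*'|$. The exponent $\tau(q)$ is defined by requiring that $\sum\epsilon^q\ell^{-\tau}$ have zero scaling exponent, that is, by $q=1+\tau+B(-\tau)$. This gives

$$\tau(q)=\begin{cases}q-1,&0<q\le2,\\1+(q-2)/\gamma,&q\ge2.\end{cases} \tag{6.5}$$

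In particular $\tau(3)=D$, which is Halsey's relation [10]. The slope at large $q$ is $\alpha_{\min}=1/\gamma$, so $D=1+\alpha_{\min}$, which is the Turkevich–Scher relation [11]. Neither relation was assumed, since $D$ and $\tau$ are computed separately.

**Example.** The critical window can be reached without tuning $\lambda$. Take $M-1$ charges equal to $1/M$, with independent uniform phases and heights $x_n=nL$ for a fixed $L>0$. The front meets them one after another. When $h=(M-r)L$,

$$\lambda_A=r/M,\qquad\delta\le M^{-1}\coth(L/4).$$

So the error (4.7) is $O(r^{-1/2})$. The active QP form the ensemble with $\nu_1=1$. As the front advances, $r$ necessarily passes through the range $r\sim\kappa\sqrt M$. For $M\to\infty$, the pattern seen from the front therefore runs through the combs (6.1) for all $\kappa$. Each has $D=3/2$ and $\tau(q)=\min(q-1,q/2)$.

## 7. Discussion and concluding remarks

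For the positive pole gas, I have carried out every step from the EOM to the multifractal spectrum. Convergence to a limiting distribution, assumed in Ref. [1], is proved, and the distribution is explicit. The fractal is not put into the initial data. In the Example the charges are equal and the phases are independent, and the dimension 3/2 comes from the merging produced by the dynamics. The dimension and the spectrum are the same for all the finite-variance charge distributions of Section 6. Heavier tails give every dimension between 3/2 and 2.

The scope of the results should be kept in mind. The geometry is a channel, whereas Ref. [1] treats radial growth. Cusps are excluded by the positivity of the charges, and surface tension is not included. Positivity is a real restriction, because complex residues tilt the fjords and can make all the poles coalesce [6]. Finally, the limiting aggregates are combs with parallel teeth, and nothing here determines the dimension of DLA. Extending Theorem 2 to tilted fjords, which would allow side-branching, seems the natural next problem.

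## Appendix A. Geometry of the random comb

Here I prove Theorem 6. Put $\rho=1/\gamma\in[\frac12,1)$, and drop the star from $F_*$.

The conditioned subordinator has exchangeable increments. So, given the ranked masses $b_1\ge b_2\ge\cdots$, the angles $\vartheta_j$ are independent and uniform [23]. On each half-circle its law is absolutely continuous with respect to that of the unconditioned subordinator. It follows that almost surely $\sum b_j=1$ and $b_j\asymp j^{-\gamma}$.

Condition on the masses, on which the constants below may depend. We have

$$F'=\sum_jb_j\coth\frac{w-i\vartheta_j}2.$$

Thus $\mathrm{Re}\,F'>0$, $F'(\infty)=1$, and $F$ is univalent.

**Step 1: mass of small arcs.** Almost surely, for each $\eta>0$ and all small $\epsilon$,

$$\text{every arc of length }\epsilon\text{ carries mass at least }\epsilon^{\gamma+\eta}. \tag{A.1}$$

To see this, take the $2^k$ dyadic arcs and put $n=k^22^k$. The probability that one of the arcs contains none of $\vartheta_1,\dots,\vartheta_n$ is at most $2^ke^{-k^2}$. By the Borel–Cantelli lemma, for large $k$ each arc has mass at least $b_n\asymp(k^22^k)^{-\gamma}$. This implies (A.1).

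**Step 2: the dimension.** The function $Y(\theta)=\theta+\sum b_j\sigma_0(\theta-\vartheta_j)$ increases only by jumps, of sizes $2\pi b_j$. Call the open jump intervals fjords, and let $\Gamma$ be their complement on the circle.

There are $O(\epsilon^{-\rho})$ fjords wider than $\epsilon$, and the others have total length $O(\epsilon^{1-\rho})$. Hence $\Gamma$ can be covered by $O(\epsilon^{-\rho})$ intervals of length $\epsilon$.

The image of $F$ is invariant under translation to the right. Indeed, along the flow $dw/du=1/F'(w)$ the real part of $w$ increases, and $1/F'$ is bounded on each half-plane $\mathrm{Re}\,w\ge\epsilon$. So the flow exists for all $u>0$, and $F(w(u))=F(w(0))+u$.

Now let $w\to i\vartheta_j$ along a ray at angle $\alpha\in(-\pi/2,\pi/2)$. Then $\mathrm{Re}\,F\to-\infty$. By dominated convergence, $\mathrm{Im}\,F$ tends to the midpoint of the $j$th fjord plus $2b_j\alpha$. The intermediate value theorem and the translation invariance show that the whole strip over this fjord lies in the image. Therefore $\Lambda\subset\mathbb R\times\Gamma$, and $\dim\Lambda\le1+\rho$.

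For the lower bound, note that $F-w$ has bounded imaginary part. So $F$ has a finite radial limit at almost every $\theta$. This limit belongs to $\Lambda$ and has ordinate $Y(\theta)$. Since $\Lambda$ is invariant under translation to the left, it contains a product $(-\infty,x_0]\times Y(E)$, where $E$ has positive measure.

By (A.1), the inverse of $Y$ is Hölder continuous of every order below $\rho$. Thus $\dim Y(E)\ge\rho$. The product inequality for Hausdorff dimension [24] gives $\dim\Lambda\ge1+\rho$.

**Step 3: upper bounds on the integral means.** As functions of $e^{-w}$, both $F'$ and $1/F'$ are subordinate to $\coth(w/2)$. Littlewood's subordination theorem [17] and subharmonicity give

$$1\le I_p(\epsilon)\le\epsilon^{-\max(|p|-1,0)+o(1)}.$$

This settles $|p|\le1$. It also settles $p>1$, because $\mathrm{Re}\,F'\ge\mathrm{const}/\epsilon$ for $|\theta-\vartheta_1|\le\epsilon$.

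By (A.1), $\mathrm{Re}\,F'(\epsilon+i\theta)\ge\mathrm{const}\cdot\epsilon^{\gamma-1+\eta}$ for every $\theta$. For $q>1$ we deduce

$$I_{-q}\le(\min_\theta|F'|)^{1-q}\,I_{-1}\le\epsilon^{-(\gamma-1)(q-1)+o(1)}. \tag{A.2}$$

**Step 4: the lower bound for $p=-2$.** Fix $0<s<\gamma-1$. Choose $\mu\in(\rho,1)$ so that $\chi=1-\mu(1+s)>0$. Since $\mu>1/2$,

$$\int_0^{2\pi}\Big(\mathrm{Re}\coth\frac{\epsilon+i\theta}2\Big)^\mu d\theta=O(\epsilon^{1-\mu}).$$

Also $\sum b_j^\mu<\infty$. Subadditivity of the $\mu$th power and Markov's inequality give

$$\mathbb P\big(\mathrm{Re}\,F'(\epsilon+i\theta)>\epsilon^s\big)=O(\epsilon^\chi). \tag{A.3}$$

We need to show that this rare event contributes little to the identity $\int\mathrm{Re}(1/F')\,d\theta/2\pi=1$. For this I average over the position of a single pole, in the spirit of spectral averaging [25].

For $j=1,2$, let $U_j$ be $F'$ with its $j$th term removed. By the mean value theorem, the average of $\mathrm{Re}(1/F')$ over $\vartheta_j$ alone is

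$$\mathrm{Re}\,\frac1{U_j+b_j}\le\frac1{b_j}.$$

If $\mathrm{Re}\,F'>2\epsilon^s$, then $\mathrm{Re}\,U_j>\epsilon^s$ for $j=1$ or $j=2$. The latter event does not involve $\vartheta_j$, and its probability is $O(\epsilon^\chi)$ by (A.3). Hence

$$\mathbb E\int_{\{\mathrm{Re}\,F'>2\epsilon^s\}}\mathrm{Re}\frac1{F'}\,\frac{d\theta}{2\pi}=O(\epsilon^\chi).$$

This is summable along $\epsilon=2^{-k}$. So almost surely, for large $k$, the set $\{\mathrm{Re}\,F'\le2\epsilon^s\}$ carries at least half of the unit integral. On this set $\mathrm{Re}(1/F')\le2\epsilon^s|F'|^{-2}$, and therefore $I_{-2}(\epsilon)\ge\epsilon^{-s}/4$.

Since $I_{-2}$ is monotone in $\epsilon$, the bound extends to all small $\epsilon$, up to a constant. Letting $s\uparrow\gamma-1$ through a sequence and using (A.2), we obtain $B(-2)=\gamma-1$.

**Step 5: the remaining exponents.** For $1<q<2$, Hölder's inequality bounds $I_{-2}$ by a weighted geometric mean of $I_{-q}$ and $I_{-3}$. For $q>2$, it does so with $I_{-q}$ and $I_{-1}$. The exponent in (A.2) is affine in $q$, holds also at $q=1$, and is attained at $q=2$. It is therefore attained for every $q>1$. This completes the proof of (6.4). ∎
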